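# A short proof of the Demers–Melbourne–Nicol theorem for the Lorentz gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demers, Melbourne and Nicol proved Gordin's martingale conditions, with exponential rates, for Hölder observables of the time-one map of the finite horizon Lorentz gas. Their proof uses the spectral theory of the flow on anisotropic Banach spaces. We deduce the full theorem from ordinary decay of correlations by an elementary argument. The main step is a change of variables in the plane: the convolution of Hölder measures on an increasing curve and a decreasing curve, cut off near the endpoints, is a Hölder function.

## 1. Results

Let $Q$ be the torus $\mathbb T^2$ with finitely many open convex scatterers removed. The scatterers have disjoint closures and $C^3$ boundaries of positive curvature, and the horizon is finite. Let $\Phi_t$ be the billiard flow on $X=Q\times\mathbb S^1\subset\mathbb T^3$, let $\mu$ be normalized volume, and put $T=\Phi_1$. Incoming and outgoing velocities are not identified, so the velocity is a Hölder observable.

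Let $W(x)$ be the *leaf* through $x$, that is, the maximal connected homogeneous stable manifold of the flow (see §2). Let $\mathcal F_0$ be the σ-algebra of Borel unions of leaves. The image of a leaf can be cut by a collision in progress, so we also use
$$\mathcal G=\bigvee_{n\ge0}T^{-n}\mathcal F_0 .$$
By construction $\mathcal F_0\subseteq\mathcal G$ and $T^{-1}\mathcal G\subseteq\mathcal G$.

**Theorem 1** ([DMN, Theorem 4.1], stated there for $\mathcal F_0$). *Let $\phi:X\to\mathbb R$ be Hölder with mean zero. There are $C,c>0$ such that for all $n\ge1$:*

**(a)** $\left|\int\phi\cdot\psi\circ T^n\,d\mu\right|\le Ce^{-cn}\|\psi\|_\infty$ *for all $\psi\in L^\infty(\mathcal G)$, and in particular for all $\psi\in L^\infty(\mathcal F_0)$;*

**(b)** $\int\operatorname{diam}\phi(T^nW(x))\,d\mu(x)\le Ce^{-cn}$.

*Consequently Gordin's conditions hold in every $L^p$, $1\le p<\infty$. So do the central limit theorem, the weak and iterated invariance principles, the moment bounds and the homogenization theorem stated in §5.*

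### Previous work

Chernov [C] proved that correlations of Hölder observables for the flow decay like $e^{-c\sqrt t}$. Baladi, Demers and Liverani improved this to exponential decay.

**Exponential mixing** ([BDL, Corollary 1.3]). *For each $\eta\in(0,1)$ there are $C,c_0>0$ such that, for all $\phi,h\in C^\eta(X)$ with $\int\phi\,d\mu=0$ and all $t\ge0$,*
$$\Big|\int\phi\cdot h\circ\Phi_t\,d\mu\Big|\le Ce^{-c_0t}\|\phi\|_{C^\eta}\|h\|_{C^\eta}.\tag{1}$$

The difficulty in Theorem 1 is to replace the Hölder function $h$ by a function $\psi$ with no regularity across leaves.

To do this, [DMN] goes inside the proof of (1). It uses the two Banach spaces of [BDL], their embeddings, strong continuity of the transfer semigroup, the domain of its generator, and a spectral decomposition. It then proves a duality lemma for the weak norm and mollifies $\phi$. I know of no other proof of Theorem 1.

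The closest related result is due to Bálint, Nándori, Szász and Tóth [BNST]. They deduce equidistribution of standard pairs from (1) by thickening a curve, an idea going back to Margulis [M] and sketched for billiards in [C]. This requires holonomy estimates on Cantor sets and Hölder extension from those sets, which occupy most of their paper.

### What is new

We replace these constructions by the following inequality. Its proof uses no mixing, transfer operators or holonomy maps.

**Theorem 2.** *Let $0<\eta\le\frac13$ and $\|\phi\|_{C^\eta}\le1$. Put*
$$\omega(t)=\sup\Big\{\Big|\int\phi\cdot h\circ\Phi_s\,d\mu\Big| :\ s\ge t,\ h\in C^1_c(\operatorname{int}X),\ \|h\|_{C^1}\le1\Big\}.$$
*Let $\tau_{\max}$ be the maximal free flight time. For all $\psi\in L^\infty(\mathcal G)$, $t\ge\tau_{\max}+1$ and $0<\varepsilon\le1$,*
$$\Big|\int\phi\cdot\psi\circ\Phi_t\,d\mu\Big|\le C\|\psi\|_\infty\big(\varepsilon^{\eta/6}+\varepsilon^{-5}\omega(t-\tau_{\max})\big),$$
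*where $C$ depends only on $Q$ and $\eta$.*

**Theorem 1(a) follows at once.** We may lower the Hölder exponent of $\phi$ and normalize it. By (1), $\omega(t)\le Ce^{-c_0t}$. Take $t=n$ and $\varepsilon=e^{-c_0n/6}$, and absorb the small values of $n$ into $C$.

Thus from [BDL] we use only the statement (1), which we do not reprove. Some such input is unavoidable, because Theorem 1 implies exponential mixing of $T$. Indeed, for Hölder $h$, part (b) shows that $h\circ T^k$ is exponentially close in $L^1$ to $\mathbb E[h\circ T^k|\mathcal F_0]$, to which (a) applies.

For the limit laws, even (1) can be avoided. Chernov's bound and Theorem 2 give (a) with rate $e^{-c\sqrt n}$, which suffices for Gordin's conditions and all the limit laws in §5. These results therefore have a proof in which anisotropic spaces appear nowhere, even in the cited results.

The proof of Theorem 2 is in §§3–4. Part (b) and §5 follow standard lines and are included for completeness. No result of [DMN] is used.

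## 2. Standard facts, and the proof of (b)

In §§2–4, $C$ denotes constants depending only on $Q$ and $\eta$, and $\|\phi\|_{C^\eta}\le1$ with $\eta\le\frac13$.

Let $M=\partial Q\times[-\frac\pi2,\frac\pi2]$ be the space of outgoing collision vectors, with coordinates $z=(r,\theta)$ and Lebesgue measure $dz$. Let $F$ be the collision map and $\tau$ the free flight time, so $0<\tau_{\min}\le\tau\le\tau_{\max}$. The map $(z,s)\mapsto\Phi_sz$, for $0<s<\tau(z)$, has Jacobian $\cos\theta$. Hence
$$\int_Xh\,d\mu=\int_M\int_0^{\tau(z)}h(\Phi_sz)\,ds\,d\nu(z),\qquad d\nu=\gamma\,dz,\quad\gamma=\frac{\cos\theta}{2\pi|Q|}.\tag{2}$$

By *stable curves* $V$ and *unstable curves* $U$ we mean the maximal homogeneous stable and unstable manifolds of $F$. Each family is a measurable partition of $M$ mod $0$, and time reversal exchanges the two families. We use three textbook facts.

**(H1) Hyperbolicity** [CM, Chapter 4]. The curves $U$ and $V$ are graphs $\theta=u(r)$ and $\theta=v(r)$, where
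$$C^{-1}\le u'\le C,\qquad C^{-1}\le -v'\le C,$$
and $u',v'$ are $C$-Lipschitz. In particular their lengths are bounded. For $k\ge0$, $F^k$ is smooth along each $V$, maps it into a stable curve, and multiplies lengths by at most $C\lambda^k$, where $\lambda<1$.

**(H2) Size** [CM, Theorem 5.17]. Let $\ell^s(z)$ be the distance from $z$ to the nearer endpoint of its stable curve, measured along the curve. Then $\nu(\ell^s<\delta)\le C\delta$. The same holds for the analogous function $\ell^u$.

**(H3) Densities** [CM, Corollary 5.30]. The conditional probability of $\nu$ on $V$ has a density $\rho_V$ with $\|\rho_V\|_{C^{1/3}}\le C/|V|$. The same holds on $U$. By (H1), we may take these densities with respect to $dr$.

Facts (H2) and (H3) are also the ones used for the duality lemma in [DMN].

The leaves of the flow are described as follows. Call two points of $X$ equivalent if their next collisions lie on the same stable curve and the difference between their $k$th collision times tends to $0$. The leaves are the connected components of the equivalence classes.

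Write $t_k(z)=\sum_{j<k}\tau(F^jz)$. The next lemma records the usual synchronization of orbits.

**Lemma 3.** *Let $z,z'$ lie on a stable curve, at distance $d$ along it. Then $\Delta=\Delta(z,z')=\lim_k(t_k(z')-t_k(z))$ exists and $|\Delta|\le Cd$. For a suitable constant $C_1$, put*
$$\mathcal E=\bigcup_{k\ge0}\{s:|s-t_k(z)|\le C_1\lambda^kd\},\qquad\text{so that }|\mathcal E|\le Cd.$$
*If $s\ge0$ and $s\notin\mathcal E$, then $\Phi_sz$ and $\Phi_{s+\Delta}z'$ have made the same number of collisions, lie on the same leaf, and are at distance at most $C\lambda^{s/\tau_{\max}}d$.*

*Proof.* By (H1), the $k$th flights of $z$ and $z'$ lift to segments in the plane whose corresponding endpoints are $C\lambda^kd$-close. So $|\tau(F^kz)-\tau(F^kz')|\le C\lambda^kd$. Summing gives
$$|t_k(z')-t_k(z)-\Delta|\le C_1\lambda^kd\qquad(k\ge0).$$
The case $k=0$ bounds $\Delta$.

If $s\notin\mathcal E$ and $t_k(z)<s<t_{k+1}(z)$, it follows that $t_k(z')<s+\Delta<t_{k+1}(z')$. The starting points, directions and elapsed times of these two flights differ by at most $C\lambda^kd$. Since $k\ge s/\tau_{\max}-1$, this gives the distance bound.

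The same reasoning applies to every $z''$ between $z$ and $z'$. The points $\Phi_{s+\Delta(z,z'')}z''$ therefore form an arc of equivalent points, which lies in one leaf. ∎

**Proof of Theorem 1(b).** Write $x=\Phi_{-a}z$, where $z$ is the next collision of $x$ and $0\le a\le\tau_{\max}$. Each $x'\in W(x)$ equals $\Phi_{-a+\Delta(z,z')}z'$ for some $z'$ on the stable curve of $z$. For $n\ge\tau_{\max}$, apply Lemma 3 with $s=n-a$.

If $s\in\mathcal E$, the corresponding index $k$ has $t_k(z)\ge n-C$. Hence $T^nx$ is within time $C\lambda^{n/\tau_{\max}}$ of a collision. This last condition does not involve $x'$. By (2) and invariance of $\mu$, it holds on a set of measure $O(\lambda^{n/\tau_{\max}})$. Off that set, Lemma 3 gives $\operatorname{diam}\phi(T^nW(x))\le C\lambda^{\eta n/\tau_{\max}}$. Since $\phi$ is bounded, (b) follows. ∎

## 3. Moving off the diagonal

Each component of $M$ lies in a cylinder $(\mathbb R/L\mathbb Z)\times\mathbb R$. So $x-w$ makes sense for $x\in M$ and $w\in\mathbb R^2$. We extend functions by zero outside $M$. Note that $\gamma$ remains Lipschitz.

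**Lemma 4.** *Let $K(x,y)=\int_0^{\tau_{\max}}f(x,s)g(y,s)\,ds$ for $x,y\in M$, where $f,g$ are measurable and bounded by $1$. Suppose that $K$ is $\eta$-Hölder on every product $U\times V$, with constant at most $C$. Then for $|w|\le1$,*
$$\int K(x,x-w)\,d\nu(x)=\int K(x,x)\,d\nu(x)+O(|w|^{\eta/6}).$$

*Proof.* We work on one component of $M$ at a time.

**Cut off near the endpoints.** Let $0<\delta\le1$. Let $\xi$ equal $0$ on $[0,\delta]$, equal $1$ on $[2\delta,\infty)$, and be linear in between. Put $\alpha=\xi\circ\ell^u$, $\beta=\xi\circ\ell^s$, and
$$R(w)=\int\alpha(x)\,\beta(x-w)\,K(x,x-w)\,d\nu(x).$$
By (H2), and because $\gamma$ is Lipschitz,
$$R(w)=\int K(x,x-w)\,d\nu(x)+O(\delta+|w|).\tag{3}$$
We claim that $\|R\|_{C^\eta}\le C\delta^{-5}$. The lemma then follows by applying (3) at $w$ and at $0$, with $\delta=|w|^{\eta/6}$.

The function $R$ is continuous, by continuity of translation of $\beta g$ in $L^1$. It is the density of the image, under $(x,y)\mapsto x-y$, of the signed measure
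$$\alpha(x)\,\frac{\beta(y)}{\gamma(y)}\,K(x,y)\,d\nu(x)\,d\nu(y).$$
Disintegrate the first copy of $\nu$ along unstable curves and the second along stable curves. The measure becomes an integral over pairs $(U,V)$, against a measure of total mass at most $\nu(M)^2$, of the measures $G\,dr\,dr'$, where
$$G(r,r')=(\alpha\rho_U)(x)\,\Big(\frac\beta\gamma\rho_V\Big)(y)\,K(x,y),\qquad x=(r,u(r)),\quad y=(r',v(r')).$$
It suffices to show that the image of each $G\,dr\,dr'$ has a density of $C^\eta$ norm at most $C\delta^{-5}$. The integral of these densities then equals $R$ almost everywhere, and hence everywhere by continuity.

**One pair of curves.** We may assume $|U|,|V|\ge\delta$, since otherwise $G=0$. By (H3), each of $\rho_U$, $\rho_V$ and $\alpha|_U$ has $C^\eta$ norm at most $C\delta^{-1}$.

If $\beta(y)\ne0$, then $V$ continues for length $\delta$ on both sides of $y$ without leaving $M$. The slope bound then gives $\gamma(y)\ge\delta/C$. So $\beta/\gamma$ has $C^\eta$ norm at most $C\delta^{-2}$ on $V$. As $G$ vanishes near the boundary of its rectangle of definition, its extension by zero satisfies
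$$\|G\|_{C^\eta(\mathbb R^2)}\le C\delta^{-5}.$$

Lift $U$ and $V$ to the plane, and extend $u,v$ to $\mathbb R$ along their tangent lines at the endpoints. The difference map is
$$D(r,r')=\big(r-r',\ u(r)-v(r')\big),\qquad\det dD=u'(r)-v'(r')\ge C^{-1}.$$
When $r-r'$ is fixed, the second coordinate increases in $r$ at rate at least $C^{-1}$. So $D$ is a diffeomorphism of $\mathbb R^2$. By (H1), both $D^{-1}$ and $1/\det dD$ are $C$-Lipschitz. The image measure has density
$$\Big(\frac{G}{\det dD}\Big)\circ D^{-1},$$
whose $C^\eta$ norm is at most $C\delta^{-5}$. Its support has bounded diameter, so projecting back to the cylinder costs only a constant factor. ∎

## 4. Proof of Theorem 2

We may assume that $\psi$ is $\mathcal G$-measurable and $|\psi|\le1$ everywhere. Then $\psi$ takes the same value at two points whenever their $T^n$-images share a leaf for every $n\ge0$. We may also assume that $\varepsilon$ is smaller than $\tau_{\min}$ and than half the perimeter of each scatterer, since otherwise the bound is trivial.

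For $x,y\in M$ and $0\le\sigma\le1$, define
$$K_\sigma(x,y)=\int\phi(\Phi_{s+\sigma-t}x)\,g(y,s)\,ds,\qquad g(y,s)=\psi(\Phi_sy)\,1_{(0,\tau(y))}(s).$$
By invariance of $\mu$ and (2), the correlation to be estimated is
$$I:=\int\phi\cdot\psi\circ\Phi_t\,d\mu=\int_MK_0(x,x)\,d\nu(x).$$

### Step 1. $K_\sigma$ is Hölder on each $U\times V$, uniformly in $t$ and $\sigma$

Along any orbit, $\phi$ is Hölder between collisions, and collisions are at least $\tau_{\min}$ apart. So for any interval $J$ of length at most $\tau_{\max}$ and any real $a$,
$$\int_J|\phi(\Phi_{s+a}z)-\phi(\Phi_sz)|\,ds\le C|a|^\eta.\tag{4}$$

*The variable $x$.* Let $z,z'$ lie at distance $d$ on a stable curve, and let $J\subset[0,\infty)$. Lemma 3, followed by (4) with $a=\Delta$, gives
$$\int_J|\phi(\Phi_sz)-\phi(\Phi_sz')|\,ds\le Cd^\eta.$$
By time reversal, the same holds on unstable curves when $J\subset(-\infty,0]$. The times $s+\sigma-t$ occurring in $K_\sigma$ are nonpositive, so $K_\sigma$ is $\eta$-Hölder in $x\in U$, with constant $C$.

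*The variable $y$.* Apply Lemma 3 to $y,y'\in V$ at distance $d$. Discard those $s\in(0,\tau(y))$ for which $s+n\in\mathcal E$ for some integer $n\ge0$. They have measure at most $(\tau_{\max}+1)|\mathcal E|\le Cd$. For each remaining $s$, the lemma gives $s+\Delta\in(0,\tau(y'))$ and $\psi(\Phi_sy)=\psi(\Phi_{s+\Delta}y')$. Since also $|\tau(y)-\tau(y')|\le Cd$,
$$\int_{\mathbb R}|g(y',s+\Delta)-g(y,s)|\,ds\le Cd.$$
Shifting the integration variable by $\Delta$ and then using (4), we obtain
$$K_\sigma(x,y')=\int\phi(\Phi_{s+\Delta+\sigma-t}x)\,g(y,s)\,ds+O(d)=K_\sigma(x,y)+O(d^\eta).$$

### Step 2. Average over small displacements

By (4), $K_\sigma=K_0+O(\sigma^\eta)$. So Lemma 4 gives
$$I=\int K_\sigma(x,x-w)\,d\nu(x)+O(\varepsilon^{\eta/6})\qquad\text{for }|w|<\varepsilon,\ 0<\sigma<\varepsilon.$$
Choose a smooth probability density $\zeta(w,\sigma)$, compactly supported in this range, with $\|\zeta\|_{C^1}\le C\varepsilon^{-4}$. Average against $\zeta$ and substitute $y=x-w$. This gives
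$$I=\int_M\int_0^{\tau_{\max}}g(y,s)\,A(y,s)\,ds\,dy+O(\varepsilon^{\eta/6}),\tag{5}$$
where
$$A(y,s)=\iint\phi(\Phi_{s-t}\Phi_\sigma x)\,\zeta(x-y,\sigma)\,d\sigma\,d\nu(x)$$
and $x$ ranges over the component containing $y$. Since $|A|\le C$, the points $y$ within $2\varepsilon$ of $\partial M$ contribute $O(\varepsilon)$ to (5).

For every other $y$, define a bump function on $X$ by
$$h_y(\Phi_\sigma x)=\zeta(x-y,\sigma)\quad\text{for }|x-y|<\varepsilon,\ 0<\sigma<\varepsilon,$$
and $h_y=0$ elsewhere. On this region the chart $(x,\sigma)\mapsto\Phi_\sigma x$ is injective and $C^1$, with bounded derivative and Jacobian $\cos\theta\ge\varepsilon/2$. Hence $h_y\in C^1_c(\operatorname{int}X)$ and $\|h_y\|_{C^1}\le C\varepsilon^{-5}$. By (2) and invariance of $\mu$,
$$|A(y,s)|=\Big|\int\phi\cdot h_y\circ\Phi_{t-s}\,d\mu\Big|\le C\varepsilon^{-5}\omega(t-\tau_{\max}).$$
Inserting this in (5) proves Theorem 2. ∎

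Parts (a) and (b) of Theorem 1 are now proved.

## 5. The consequences

The remaining assertions of Theorem 1 are standard probability. Constants may now depend on $\phi$ and $p$. Write $\phi_n=\phi\circ T^n$, and likewise for $m$ and $\chi$ below.

**Gordin's conditions.** Let $\mathcal H$ be $\mathcal F_0$ or $\mathcal G$, and put
$$A_n=\mathbb E[\phi_{-n}|\mathcal H],\qquad B_n=\mathbb E[\phi_n|\mathcal H]-\phi_n.$$
We have $\|A_n\|_1=\int\phi\cdot(\operatorname{sgn}A_n)\circ T^n\,d\mu$, which is bounded by (a). The conditional measures are carried by leaves, so $|B_n(x)|\le\operatorname{diam}\phi(T^nW(x))$ almost everywhere, and $\|B_n\|_1$ is bounded by (b). Both functions are bounded by $2\|\phi\|_\infty$. Hence their $L^p$ norms are $O(e^{-cn/p})$, and
$$\sum_{n}\big(\|A_n\|_p+\|B_n\|_p\big)<\infty\qquad(1\le p<\infty).$$
These are the conditions (2.1) of [DMN]. They imply the conditions (2.2) there, which carry an extra factor $n^{-1/2}$.

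This step uses nothing about billiards. With a rate $n^{-q}$ in (a) and (b), it gives norms $O(n^{-q/p})$, and hence (2.1) for $p<q$ and (2.2) for $p<2q$. That is the abstract Theorem 3.1 of [DMN].

**Martingale decomposition** (Gordin [G], Heyde [H]). Let $\phi$ now be vector valued, and take $\mathcal H=\mathcal G$. The series $\chi=\sum_{n\ge1}A_n+\sum_{n\ge0}B_n$ converges in every $L^p$, $p<\infty$. Since $\mathbb E[\phi_n|\mathcal G]\circ T=\mathbb E[\phi_{n+1}|T^{-1}\mathcal G]$, we get
$$\phi=m+\chi\circ T-\chi,\qquad m=\sum_{n\in\mathbb Z}\big(\mathbb E[\phi_n|\mathcal G]-\mathbb E[\phi_n|T^{-1}\mathcal G]\big).\tag{6}$$
Here $m$ lies in every such $L^p$, is $\mathcal G$-measurable, and satisfies $\mathbb E[m|T^{-1}\mathcal G]=0$.

**Moments.** Put $S_k=\sum_{0\le j<k}\phi_j$ and $\mathbb S_k=\sum_{0\le i<j<k}\phi_i\otimes\phi_j$. For every $p<\infty$,
$$\Big\|\max_{k\le n}|S_k|\Big\|_p=O(\sqrt n),\qquad\Big\|\max_{k\le n}|\mathbb S_k|\Big\|_p=O(n).\tag{7}$$
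To prove this, take $p\ge2$ and set
$$N_k=\sum_{k\le j<n}m_j,\qquad Y_k=\sum_{k\le j<n}m_j\otimes N_{j+1}.$$
Both are martingales for the σ-algebras $T^{-k}\mathcal G$ as $k$ decreases from $n$ to $0$. By the inequalities of Doob and Burkholder [B], the maximum of a martingale with increments $d_j$ has $L^p$ norm at most $C(\sum_j\|d_j\|_p^2)^{1/2}$. This gives $\|\max_k|N_k|\|_p=O(\sqrt n)$ for all $p$, and then $\|\max_k|Y_k|\|_p=O(n)$. Also $\|\max_{k\le n}|\chi_k|\|_p\le(n+1)^{1/p}\|\chi\|_p$.

Now (7) follows from the Cauchy–Schwarz inequality and the identities
$$S_k=N_0-N_k+\chi_k-\chi_0,$$
$$\mathbb S_k=Y_0-Y_k+(N_0-N_k)\otimes(\chi_k-N_k)+\sum_{0\le j<k}\big[(\chi_j-\chi_0)\otimes\phi_j-m_j\otimes\chi_{j+1}\big].$$

**Invariance principles.** Put
$$\Sigma=\sum_{n\in\mathbb Z}\int\phi\otimes\phi_n\,d\mu,\qquad E=\sum_{n\ge1}\int\phi\otimes\phi_n\,d\mu.$$
For any mixing transformation, a decomposition (6) in $L^2$ implies that these series converge and that
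$$\big(n^{-1/2}S_{\lfloor nt\rfloor},\ n^{-1}\mathbb S_{\lfloor nt\rfloor}\big)\ \Longrightarrow\ \Big(B(t),\ \int_0^tB\otimes dB+Et\Big)$$
as processes. Here $B$ is Brownian motion with covariance $\Sigma$, and the integral is an Itô integral. This is [KM, Theorem 4.3], applied to $m$ on $(X,\mathcal G,\mu)$, together with [KM, Corollary 3.2].

Our map $T$ is mixing, by (1) or by [C], so this iterated invariance principle holds. Its first component gives the weak invariance principle and the central limit theorem. By (7) and uniform integrability, all absolute moments of $n^{-1/2}S_n$ converge to those of $N(0,\Sigma)$.

**Homogenization.** Consider the fast–slow system
$$x_{j+1}=x_j+\varepsilon^2a(x_j)+\varepsilon\,b(x_j)\phi_j,$$
where $x_0$ is fixed, $a\in C^{1+\eta}$ is a vector field, and $b\in C^{2+\eta}$ is matrix valued with columns $b^j$. By [CFKMZ, Theorem 4.10], the iterated invariance principle and (7) imply that $x_{\lfloor t/\varepsilon^2\rfloor}$ converges weakly, as $\varepsilon\to0$, to the solution of
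$$dZ=\Big(a+\sum_{i,j,l}E^{ij}\,b^{li}\,\partial_lb^{j}\Big)(Z)\,dt+b(Z)\,dB,\qquad Z(0)=x_0.$$

This completes the proof of Theorem 1. ∎

## References

[B] D. L. Burkholder, Distribution function inequalities for martingales, *Ann. Probab.* 1 (1973), 19–42.

[BDL] V. Baladi, M. F. Demers and C. Liverani, Exponential decay of correlations for finite horizon Sinai billiard flows, *Invent. Math.* 211 (2018), 39–177.

[BNST] P. Bálint, P. Nándori, D. Szász and I. P. Tóth, Equidistribution for standard pairs in planar dispersing billiard flows, *Ann. Henri Poincaré* 19 (2018); arXiv:1707.03068.

[C] N. Chernov, A stretched exponential bound on time correlations for billiard flows, *J. Stat. Phys.* 127 (2007), 21–50.

[CFKMZ] I. Chevyrev, P. K. Friz, A. Korepanov, I. Melbourne and H. Zhang, Multiscale systems, homogenization, and rough paths, in *Probability and Analysis in Interacting Physical Systems*, Springer Proc. Math. Stat. 283 (2019), 17–48.

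[CM] N. Chernov and R. Markarian, *Chaotic Billiards*, Math. Surveys Monogr. 127, Amer. Math. Soc., 2006.

[DMN] M. Demers, I. Melbourne and M. Nicol, Martingale approximations and anisotropic Banach spaces with an application to the time-one map of a Lorentz gas, *Nonlinearity* 33 (2020).

[G] M. I. Gordin, The central limit theorem for stationary processes, *Soviet Math. Dokl.* 10 (1969), 1174–1176.

[H] C. C. Heyde, On the central limit theorem and iterated logarithm law for stationary processes, *Bull. Austral. Math. Soc.* 12 (1975), 1–8.

[KM] D. Kelly and I. Melbourne, Smooth approximation of stochastic differential equations, *Ann. Probab.* 44 (2016), 479–520.

[M] G. A. Margulis, *On Some Aspects of the Theory of Anosov Systems*, Springer, 2004.

*Attribution for Lemma 4.* The change of variables for measures on transversal curves is classical in Fourier restriction theory. See C. Fefferman, Inequalities for strongly singular convolution operators, *Acta Math.* 124 (1970), 9–36.
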